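\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\AA{\mathbb A}\def\PP{\mathbb P}\def\CC{\mathbb C}
\def\M{\mathcal M}\def\N{\mathcal N}\def\C{\mathcal C}\def\T{\mathcal T}
\def\EE{\mathcal E}\def\Q{\mathcal Q}\def\OO{\mathcal O}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cD{\mathcal D}
\def\cS{\mathcal S}\def\cU{\mathcal U}
\def\mm{\mathfrak m}\def\ft{\mathfrak t}\def\ot{\otimes}\def\su{\subseteq}
\DeclareMathOperator{\ged}{gED}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\soc}{soc}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\GL}{GL}

\title{The Stable Range of the Euclidean Distance Degree of Shallow Polynomial Networks}
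\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Graziani proved that the generic Euclidean distance degree of a shallow polynomial network with input dimension $n$, width $k$ and activation degree $r\ge k$ is a polynomial in $r$ and the output dimension $m$ once $m\ge kn$. We study the least $m$ from which this holds.

For $r\ge2k-1$ we bound this threshold by the number of generators of local ideals of colength less than $k$. Its exact value is $n$ when $n\le3$, and $n+\binom{k-2}2-2$ when $7\le k\le n+1$. For each $n\ge4$ we determine it for infinitely many widths, along which it grows like $k^{(n-2)/(n-1)}$. For an arbitrary $b$-dimensional family of $k$-planes, a setting which includes deep networks, we lower the threshold from $k+b$ to the optimal $b+1$.

The proofs describe the extra components that the conormal cycle acquires in small output dimension.
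\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The maps computed by a polynomial neural network of fixed architecture are Zariski dense in an algebraic variety, the neurovariety \cite{KTB,KLW}. Fitting the network with a quadratic loss is a nearest-point problem on this variety. For a general target and a general quadratic form, the number of its complex critical points is the generic Euclidean distance degree $\ged$ \cite{DHOST}.

This number was first found for particular architectures, as in \cite[Theorem 6.5]{KLW}. A general structure theorem is due to Graziani \cite{G}. Let $X_m$ be the neurovariety of the shallow network with input dimension $n\ge2$, width $k$, activation degree $r$ and output dimension $m$. By \cite[Theorem 6.5]{G} there is a polynomial $Q_{n,k}$ such that
\begin{equation}\label{eq:stable}
\ged(X_m)=Q_{n,k}(m,r)
\end{equation}
for $r\ge k$ and $m\ge kn$. More generally, if $X_m$ is swept out by the spaces $\CC^m\ot L$, with $L$ in a $b$-dimensional family of $k$-planes, then $\ged(X_m)$ is a polynomial in $m$ for $m\ge k+b$ \cite[Theorem 7.1]{G}. The examples in \cite[Appendix B]{G} attain this bound for $k=1$ and improve it by one for $n=k=r=2$. The true range for larger width was left open.

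Our starting point is that the polynomial has a meaning for every $m$. It is the sum of $\ged(X_m)$ and of contributions from certain subvarieties of $X_m$, which we call residual. The case $k=1$ suggests that these disappear as soon as $m\ge n$. This turns out to be true for $n\le3$ and false for every $n\ge4$.

\subsection*{Main results}
For an arbitrary family of $k$-planes, Theorem \ref{thm:general} replaces $m\ge k+b$ by $m\ge b+1$, which is optimal for all $k,b\ge1$. In particular \eqref{eq:stable} holds for $r\ge k$ and $m\ge k(n-1)+1$.

For networks much more is true. Let $m_0(n,k)$ be the least integer such that \eqref{eq:stable} holds for all $m\ge m_0(n,k)$ and all $r\ge2k-1$. Let $g(n,k)$ be the largest number of minimal generators of a proper ideal of colength less than $k$ in $\CC[[x_1,\dots,x_{n-1}]]$, with $g(n,1)=0$. Theorem \ref{thm:upper} gives
\[
m_0(n,k)\le\max\{n,\,g(n,k)\}.
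\]
The right-hand side is $n+O(k^2)$ uniformly in $n$, and $O(k^{(n-2)/(n-1)})$ for fixed $n$. Theorems \ref{thm:small} and \ref{thm:sharp} give the exact values
\[
m_0(n,k)=\begin{cases}
n&\text{if } n\le3,\\[2pt]
n+\binom{k-2}{2}-2&\text{if } 7\le k\le n+1,\\[2pt]
\binom{n+e-2}{e}-1&\text{if } n\ge4,\ k=\binom{n+e-2}{n-1}+1,\ e\ge e_0(n),
\end{cases}
\]
where $e_0(n)$ depends only on $n$. In each case \eqref{eq:stable} fails at $m=m_0(n,k)-1$ for every $r\ge2k-1$. In the last two cases $m_0=g-1$, so the general bound is within one of the truth. For example $m_0(6,7)=14$, where $kn=42$. We do not determine $m_0$ for every pair $(n,k)$; see Section \ref{sec:final}.

\subsection*{Content of the paper}
In Section \ref{sec:cycle} we interpret the polynomial for every $m$ and treat arbitrary families. In Section \ref{sec:residual} we describe the residual varieties of a network and prove the upper bound. Section \ref{sec:small} settles $n\le3$. In Section \ref{sec:sharp} we construct the last residual variety to disappear, assuming that a certain dual variety has the largest possible dimension. This is proved in Section \ref{sec:defect}, with the help of a genus bound given in Appendix \ref{app:genus}. Section \ref{sec:final} contains the asymptotic form of the result and the open cases.

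\section{The conormal cycle in every output dimension}\label{sec:cycle}

We work over $\CC$ and with affine cones. For an irreducible cone $X$ in a vector space $\M$, let $\N_X\su\M\times\M^\vee$ be its conormal variety. It is irreducible of dimension $\dim\M$ and bihomogeneous, and its bidegrees are the polar degrees of $\PP X$. The degree of a bihomogeneous variety is the sum of its bidegrees, so
\[
\ged(X)=\deg\N_X .
\]
We use this formula also for $X=0$ and $X=\M$, where it gives $1$.

Let $S$ be a vector space of dimension $N>k$, and let $\Sigma\su\Gr_k(S)$ be closed and irreducible of dimension $b$. Put $W=\CC^m$, $\M=W\ot S$ and
\[
X_m=X_{\Sigma,m}=\bigcup_{L\in\Sigma}W\ot L .
\]
We use the base constructed in \cite[\S4.2]{G}, a resolution $\nu:B\to\Sigma$ dominating the Nash blow-up. It carries the pullbacks $\EE,\Q$ of the tautological sub- and quotient bundles, and a subbundle $\T\su\Hom(\EE,\Q)$ of rank $b$. The fibres $\T_z$ with $\nu(z)=L$ are exactly the limits at $L$ of tangent spaces of $\Sigma$.

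For $T=(T_1,\dots,T_m)\in W\ot\EE_z$, $Y=(Y_1,\dots,Y_m)\in W^\vee\ot\Q_z^\vee$ and $\xi\in\T_z$, set $\langle T,\xi,Y\rangle=\sum_aY_a(\xi T_a)$. Let
\[
\C_m=\{(z,T,Y)\mid\langle T,\xi,Y\rangle=0\text{ for all }\xi\in\T_z\},
\]
and let $\Phi:\C_m\to\M\times\M^\vee$ be the projection, which is proper. This is the affine form of the model of \cite{G}. It is the zero scheme of a section of $\T^\vee$ on a smooth variety of dimension $mN+b$, so its components have dimension at least $mN$. The polynomial of \cite[(5.6) and Theorem 7.1]{G} is
\[
P_\Sigma(m)=\sum_{i=0}^b2^{b-i}\int_Bc_i(\T^\vee)\,s_{b-i}\big(\EE^{\oplus m}\oplus(\Q^\vee)^{\oplus m}\big).
\]

The next statement is an instance of the push-forward of conic Lagrangian cycles; compare \cite{Ken}.

\begin{prop}\label{prop:cycle}
For every $m\ge1$ there are integers $a(X')$ such that
\begin{equation}\label{eq:cycle}
P_\Sigma(m)=\sum_{X'}a(X')\ged(X'),
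\end{equation}
where $X'$ runs over the finitely many irreducible cones with $\N_{X'}\su\Phi(\C_m)$. If a dense open subset of such an $\N_{X'}$ has preimage of dimension at most $mN$, then $a(X')>0$. If moreover this preimage is reduced and maps bijectively onto it, then $a(X')=1$.
\end{prop}

\begin{proof}
The differential of $\nu$ at $z$ takes values in $\T_z$, since this holds on a dense open subset of the smooth variety $B$. For a tangent vector $(\dot z,\dot T,\dot Y)$ at a point of $\C_m$ we therefore have $Y(\dot T)=\langle T,d\nu(\dot z),Y\rangle=0$. By generic smoothness, each component of $\Phi(\C_m)$ lies in the conormal variety of its projection to $\M$. So it has dimension at most $mN$, and equals that conormal variety if it has dimension $mN$.

Now projectivise $\EE^{\oplus m}\oplus(\Q^\vee)^{\oplus m}$, with hyperplane class $h$. The equations of $\C_m$ become a section of $\T^\vee(2)$. Its localised top Chern class \cite[\S14.1]{Ful} pushes forward to a cycle $\sum a(X')[\PP\N_{X'}]$, of degree
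\[
\int c_b(\T^\vee(2))\,h^{mN-1}=P_\Sigma(m).
\]
Where $\C_m$ has the expected dimension, the localised class is its fundamental cycle. This gives the last two assertions.
\end{proof}

We call $X'$ \emph{residual} if $X'\ne X_m$ and $\N_{X'}\su\Phi(\C_m)$. Let $\C_m^\circ\su\C_m$ be the open set where $\xi\mapsto\xi T$ is injective on $\T_z$. When nonempty, it is a vector bundle over an open subset of the total space of $W\ot\EE$, hence smooth and irreducible of dimension $mN$. At a general point, the tangent space of $X_m$ is spanned by $W\ot L$ and the vectors $\xi T$. So $\Phi(\C_m^\circ)$ is dense in $\N_{X_m}$.

\begin{thm}\label{thm:general}
We have $\ged(X_{\Sigma,m})=P_\Sigma(m)$ for every $m\ge b+1$. For all $k,b\ge1$ there is a $\Sigma$ for which the equality fails at $m=b$.
\end{thm}

\begin{proof}
Let $m>b$ and fix $z$. For $\xi\ne0$ the equation $\xi T=0$ imposes at least $m$ conditions on $T$, so such pairs $(\xi,T)$ form a set of dimension less than $mk$. Hence the $T$ for which $\xi\mapsto\xi T$ has a kernel of dimension $j\ge1$ form a set of dimension less than $mk-j$. Over each of them, $Y$ varies in a space of dimension $m(N-k)-b+j$. Thus $\dim(\C_m\setminus\C_m^\circ)<mN$, and $\C_m^\circ$ is dense in $\C_m$.

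The triples $(L,L',T)$ with $L\ne L'$ and $T\in W\ot(L\cap L')$ form a set of dimension at most $2b+m(k-1)<b+mk$. So a general $T\in X_m$ determines $L$. Therefore \eqref{eq:cycle} has a single term, with coefficient $1$.

For the second assertion take subspaces $U\su S'\subsetneq S$ of dimensions $k-1$ and $k+b$. Let $\Sigma=\{L\mid U\su L\su S'\}\simeq\PP^b$ and $m=b$. Write $T\equiv w\ot\ell$ modulo $W\ot U$, where $\ell$ spans $L/U$. The equations of $\C_m$ say that $Y$ vanishes on $w\ot S'$. Hence $\C_m$ is the union of $\overline{\C_m^\circ}$ and the locus $w=0$, both of dimension $mN$ and generically reduced. A general point of the second locus determines $L$ as the kernel of the $b\times(b+1)$ matrix $Y|_{S'/U}$, and its image is $\N_{W\ot U}$. So $P_\Sigma(b)=\ged(X_b)+1$.
\end{proof}

\begin{rem}
By \cite[\S7]{G}, the neurovariety of a deep network has the form $X_{\Sigma,m}$ whenever the last hidden layer generically computes independent polynomials. Theorem \ref{thm:general} therefore applies to such networks.
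\end{rem}

\section{Residual varieties of a network}\label{sec:residual}

Let $\dim V=n$, $d=n-1$, $\PP^d=\PP(V^\vee)$ and $S=\mathrm{Sym}^rV^\vee$. The neurovariety $X_m$ is the closure of the set of sums $\sum_{i=1}^kw_i\ot\ell_i^r$. For $r\ge k$ it equals $X_{\Sigma,m}$, where $\Sigma$ is the smoothable component of $\Hilb_k\PP^d$, and $P_\Sigma(m)=Q_{n,k}(m,r)$ \cite[Lemma 2.2, Proposition 6.2, Theorem 6.5]{G}. \emph{From now on $r\ge2k-1$.}

A finite subscheme $Z\su\PP^d$ of length $s$ imposes independent conditions in degrees at least $s-1$, and its ideal $I$ is $s$-regular, hence generated in degrees at most $s$ \cite[Lemma 2.7]{G}. We work in an affine chart containing $Z$, and write $I_j$ for the polynomials of degree at most $j$ in $I$. For $s\le r+1$, the space $\omega_Z$ of linear functionals on $\OO_Z$ is a subspace of $S$, with annihilator $I_r$. For $Z\in\Sigma$ it is the corresponding $k$-plane. Tangent vectors to the Hilbert scheme are maps $\xi\in\Hom(I,\OO_Z)$, and up to sign
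\[
\langle T,\xi,Y\rangle=\sum_aT_a(\xi(Y_a)).
\]
We say that $T\in W\ot\omega_Z$ \emph{generates} $Z$ if no nonzero ideal of $\OO_Z$ is killed by all the $T_a$.

\begin{lem}\label{lem:generate}
\begin{enumerate}
\item Each $T\in X_m$ generates a unique scheme $Z(T)$ of length at most $k$. It lies in every $Z$ of length at most $k$ with $T\in W\ot\omega_Z$.
\item If $Z$ has length $s\le k$ and $\xi\in\Hom(I,\OO_Z)$, then $\xi(I_j)=\xi(I)$ for $j\ge2s-1$. In particular, if $T$ generates $Z$, then $\xi\mapsto\xi T$ is injective.
\item $a(X_m)=1$ for every $m\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
The union of two schemes of length at most $k$ has length at most $r+1$. So $\omega_{Z_1}\cap\omega_{Z_2}=\omega_{Z_1\cap Z_2}$, which gives (1). The ideal $\ker\xi$ has colength at most $2s$, which gives (2). A general $T\in X_m$ generates a reduced scheme of length $k$, so (3) follows from (1), (2) and Proposition \ref{prop:cycle}.
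\end{proof}

\begin{lem}\label{lem:shape}
Every residual variety is $X_{\Sigma',m}$ for some $k'<k$ and some irreducible $\GL(V)$-invariant $\Sigma'\su\Hilb_{k'}\PP^d$. Its general point $T$ generates a general $Z'\in\Sigma'$, and if $I$ is the ideal of $Z'$, the conormal space at $T$ is
\[
K=\{Y\in W^\vee\ot I_r\mid\langle T,\xi,Y\rangle=0\text{ for all }\xi\in T_{Z'}\Sigma'\}.
\]
\end{lem}

\begin{proof}
Let $X'$ be residual, and let $\Sigma'$ be the closure of the image of the rational map $T\mapsto Z(T)$ on $X'$. Every conormal vector at a general $T$ vanishes on a scheme containing $Z(T)$. So the tangent space of $X'$ contains $W\ot\omega_{Z(T)}$. By Lemma \ref{lem:generate}(2), the map from the total space of $W\ot\omega$ over $\Sigma'$ to $\M$ is an immersion at $(Z(T),T)$. Hence $\dim X'=\dim\Sigma'+mk'$ and $X'=X_{\Sigma',m}$, and the formula for $K$ follows.

If $k'=k$, a general point of $\N_{X'}$ would come from $\C_m^\circ$, forcing $X'=X_m$. Finally, the connected group $\GL(V)$ preserves $\Phi(\C_m)$, and hence each of its components.
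\end{proof}

Write $\mu(J)$ for the number of minimal generators of a local ideal $J$.

\begin{prop}\label{prop:local}
Let $m\ge n$, let $X_{\Sigma',m}$ be residual, and let $Z'\in\Sigma'$ be general with ideal $I$. There are a point $p$ at which $Z'$ is not curvilinear and an ideal $J$ with $I_p\su J\su\mm_p$ and $\mu(J)>m$.
\end{prop}

\begin{proof}
The space $K$ contains $W^\vee\ot(I^2)_r$, and $(I^2)_r$ has no base point outside $Z'$. As $m>d$, a general $Y\in K$ has no zero outside $Z'$. But it vanishes on a scheme of length $k>k'$ containing $Z'$. So there is a point $p\in Z'$ such that the components of no $Y\in K$ generate $I_p$. Put $\mm=\mm_p$ and $O=\OO_{Z',p}$. Then for every $Y\in K$ there is a functional $\alpha\ne0$ on $I_p/\mm I_p$ with
\begin{equation}\label{eq:alpha}
\alpha(Y_1)=\dots=\alpha(Y_m)=0 .
\end{equation}
Let $U_\alpha=\{s\in\soc O\mid\alpha\ot s\in T_{Z'}\Sigma'\}$.

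\emph{Step 1: for fixed $\alpha$, \eqref{eq:alpha} imposes at least $m-\dim U_\alpha$ conditions on $K$.} Suppose that $\sum w_a\alpha(Y_a)$ vanishes on $K$. Then there is $\xi\in T_{Z'}\Sigma'$ with $T_a\circ\xi=w_a\alpha$ on $I_r$ for all $a$. By Lemma \ref{lem:generate}(2), the ideal $\mm\,\xi(I)$ is spanned by the elements $\xi(xf)$ with $f\in I_{r-1}$ and $x$ linear and vanishing at $p$. All the $T_a$ kill these elements, so $\mm\,\xi(I)=0$ and $\xi$ takes values in $\soc O$. Since $T$ generates $Z'$, the map $(T_a):\soc O\to\CC^m$ is injective. Hence $\xi=\alpha\ot s$ and $w=(T_a(s))_a$ for some $s\in U_\alpha$.

\emph{Step 2.} Call \emph{level} of $\alpha$ the largest $i\ge1$ with $\alpha(I_p\cap\mm^i)\ne0$. We claim that either $O$ is curvilinear, or $U_\alpha\su\mm^iO$ for all $\alpha$ of level $i$.

Near $Z'$, the number of points and the local Hilbert functions of the members of $\Sigma'$ are constant. So along an arc in $\Sigma'$, after a translation keeping $p$ fixed, the ideals $I_p\cap\mm^j$ vary in a flat family. Thus for each $\xi\in T_{Z'}\Sigma'$ there is a constant vector field $\partial$ with
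\[
\xi(f)\equiv\partial f\pmod{\mm^jO}\qquad\text{for all $j$ and all }f\in I_p\cap\mm^j .
\]
Apply this to $\xi=\alpha\ot s\ne0$. If $\partial=0$, then $s\in\mm^iO$. Suppose that $\partial\ne0$, and let $s$ have order $j_0$. For $f\in I_p\cap\mm^j$, the class of $\partial f$ in $\gr_{j-1}O$ is zero if $j\ne j_0+1$, and is a multiple of the class $\bar s$ if $j=j_0+1$. Since $\partial$ maps forms of degree $j$ onto forms of degree $j-1$, it induces surjections $\gr_jO\to\gr_{j-1}O$ for $j\ne j_0+1$, and $\gr_{j_0+1}O\to\gr_{j_0}O/\CC\bar s$. Descending from large $j$, we get $\dim\gr_jO\le1$ for all $j$. So $O$ is curvilinear.

\emph{Step 3.} If $O$ were curvilinear, $[\alpha]$ would vary in $\PP^{d-1}$, and each $\alpha$ would impose at least $m-1\ge d$ conditions. The resulting subspaces could not cover $K$. So $O$ is not curvilinear. Put
\[
\mu_i=\dim I_p/(\mm I_p+I_p\cap\mm^{i+1}),\qquad\tau_i=\dim(\soc O\cap\mm^iO).
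\]
The classes $[\alpha]$ of level $i$ lie in a $\PP^{\mu_i-1}$, and each imposes at least $m-\tau_i$ conditions. Hence $\mu_i+\tau_i>m$ for some $i\ge1$. Let $J$ be the preimage of $\soc O\cap\mm^iO$ in the local ring of $\PP^d$. Then $\mm J\su\mm I_p+I_p\cap\mm^{i+1}$, so $\mu(J)\ge\tau_i+\mu_i>m$.
\end{proof}

\begin{thm}\label{thm:upper}
Equality \eqref{eq:stable} holds for $r\ge2k-1$ and $m\ge\max\{n,g(n,k)\}$.
\end{thm}

\begin{proof}
The ideal $J$ of Proposition \ref{prop:local} has colength less than $k$, so there is no residual variety. Apply \eqref{eq:cycle} and Lemma \ref{lem:generate}(3).
\end{proof}

The function $g$ was determined by Berman \cite{Ber}. We also need a gap below its extremal values, so we include a proof of the following case. Put $\lambda(c,e)=\binom{c+e-1}{c}$, the number of monomials of degree less than $e$ in $c$ variables.

\begin{lem}\label{lem:gap}
Let $2\le c\le d$ and $e\ge2$, with $c=d$ or $e=2$, and put $\gamma=d-c+\binom{c+e-1}{e}$. Let $J\su\CC[[x_1,\dots,x_d]]$ be a proper ideal of colength at most $\lambda(c,e)$. If the quotient by $J$ is isomorphic to $\CC[x_1,\dots,x_c]/\mm^e$, then $\mu(J)=\gamma$. Otherwise $\mu(J)\le\gamma-(c-1)$.
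\end{lem}

\begin{proof}
For $e=2$ the quotient has embedding dimension at most $c$, so we may assume $c=d$ in both cases. Replace $J$ by the generic initial ideal of its ideal of initial forms \cite[Chapter 15]{Eis}. This preserves the Hilbert function and does not decrease $\mu$. The set $\cS$ of monomials outside $J$ is now closed under division, and under replacing a variable by a later one.

For such a set, let $\cS^{(a)}$ consist of the monomials $u$ in $x_1,\dots,x_{c-1}$ with $ux_c^a\in\cS$, and let $\cS'=\{u\mid ux_c\in\cS\}$. Each $\cS^{(a)}$ is a set of the same kind in $c-1$ variables, and $(\cS^{(a)})'\su\cS^{(a+1)}$. We show by induction on $c$ that, for all $e\ge1$,
\[
|\cS|\ge\lambda(c,e)\quad\Longrightarrow\quad|\cS'|\ge\lambda(c,e-1).
\]
This is clear for $c=1$. If $|\cS^{(0)}|<\lambda(c-1,e)$, use $|\cS'|=|\cS|-|\cS^{(0)}|$. Otherwise induction gives
\begin{equation}\label{eq:slices}
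|\cS^{(a)}|\ge\lambda(c-1,e-a)\qquad(0\le a\le e),
\end{equation}
and we sum over $a\ge1$.

Now let $|\cS|\le\lambda(c,e)$. If $|\cS^{(0)}|\ge\lambda(c-1,e)$, then \eqref{eq:slices} holds with equality. So $x_c^e\in J$, and $J=\mm^e$. Otherwise, iterating, $\cS$ contains fewer than $\lambda(i,e)$ monomials in $x_1,\dots,x_i$, for each $1\le i\le c-1$. Deleting the power of $x_{i+1}$ maps the generators with last variable $x_{i+1}$ injectively to these monomials, and there is one generator in $x_1$ alone. We conclude from $\sum_{i=0}^{c-1}\lambda(i,e)=\binom{c+e-1}{e}$.
\end{proof}

Adjoining a variable to both the ring and the ideal adds one generator. So the case $e=2$ gives $g(n,k)\le n-1+\binom{k-2}{2}$ for all $n$ and $k\ge4$, and this is clear for $k=2,3$. In particular $m_0(n,k)\le n$ for $k\le4$.

\section{Input dimension two and three}\label{sec:small}

For $n\le3$ the Hilbert scheme is smooth and irreducible \cite{Fog}, so we take $B=\Sigma=\Hilb_k\PP^d$. For $n=3$ we restrict a residual variety to a single output, where the problem concerns plane curves. The use of the conductor follows Shende's work on relative Hilbert schemes of planar curves \cite{She}.

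\begin{lem}\label{lem:conductor}
Let $C=\{f=0\}$ be a reduced plane curve with conductor ideal $\mathfrak c\su\OO_{\PP^2}$, and let $Z\su C$ be finite with ideal $I$. The ideal $\{\xi(f)\mid\xi\in\Hom(I,\OO_Z)\}$ contains $\mathfrak c\,\OO_Z$.
\end{lem}

\begin{proof}
The statement is local. By the Hilbert--Burch theorem, $I$ is generated by the maximal minors of a $\mu\times(\mu-1)$ matrix $M$. Then $f=\det M'$, where $M'$ is $M$ with one more column, and $M'$ presents $\mathcal J=I/(f)$. Perturbing an entry of $M$ gives a first-order deformation $\xi$ of $Z$, and $\xi(f)$ is the corresponding cofactor of $M'$ up to sign. The other cofactors lie in $I$.

The rows of the adjugate of $M'$ generate $\Hom(\mathcal J,\OO_C)$. So the cofactors generate the ideal $\mathcal J\mathcal J^{-1}$ of $\OO_C$. Choose $h\in\mathcal J$ which generates the extension of $\mathcal J$ to the normalisation. Then $h^{-1}\mathfrak c\su\mathcal J^{-1}$, so $\mathfrak c\,\OO_C\su\mathcal J\mathcal J^{-1}$.
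\end{proof}

We use Zariski's theorem \cite[Theorem 2]{Zar} in the following form. Consider an irreducible family of integral plane curves of degree $r$ whose general member has total $\delta$-invariant $\delta$. Its codimension among all curves of degree $r$ is at least $\delta$, with equality only if the general member is nodal.

\begin{prop}\label{prop:reduced}
Let $n=3$ and $m\ge1$. If $X_{\Sigma',m}$ is residual, the general $Z'\in\Sigma'$ is reduced.
\end{prop}

\begin{proof}
Let $I$ be the ideal of $Z'$, and let $(T_1,f)$ be a general point of the conormal variety of $X_{\Sigma',1}$. Complete $T_1$ to a general $T\in W\ot\omega_{Z'}$. Then $Y=(f,0,\dots,0)$ lies in the space $K$ of Lemma \ref{lem:shape}. So there is $Z\in\Sigma$ containing $Z'$, on which $f$ vanishes, with $T_1(\xi(f))=0$ for all $\xi\in\Hom(I_Z,\OO_Z)$.

The form $f$ is general in a linear system containing $(I^2)_r$, and $r>2k'$. By Bertini's theorem it defines an integral curve, smooth outside $Z'$. By Lemma \ref{lem:conductor}, $T_1$ kills $H^0(\mathfrak c(r))$, a subspace of codimension at most $\delta$.

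By biduality, $T_1$ is a general conormal vector at $f$ to the dual variety of $X_{\Sigma',1}$. So this dual variety has codimension at most $\delta$, and the curve is nodal by Zariski's theorem. Therefore $T_1$ is a combination of evaluations at the nodes, which are points of $Z'$. Since $T_1$ is general in $\omega_{Z'}$, the scheme $Z'$ is reduced.
\end{proof}

\begin{thm}\label{thm:small}
Let $n\le3$ and $r\ge2k-1$. Then \eqref{eq:stable} holds for $m\ge n$, while $\ged(X_{n-1})<Q_{n,k}(n-1,r)$. Hence $m_0(n,k)=n$.
\end{thm}

\begin{proof}
For $m\ge n$ there is no residual variety, by Propositions \ref{prop:local} and \ref{prop:reduced}; for $n=2$ every finite scheme is curvilinear.

Let $m=n-1$, and let $(T,Y)$ be general in the conormal variety of a residual variety. The zero scheme of $Y$ is finite, and reduced outside $Z'$, by Bertini's theorem. It is also curvilinear. This is clear for $n=2$. For $n=3$ the scheme $Z'=\{p_i\}$ is reduced, $T=\sum w_i\ot\mathrm{ev}_{p_i}$, and the conditions defining $K$ are $Y(p_i)=0$ and $\langle w_i,dY(p_i)\rangle=0$. So $dY(p_i)\ne0$ for general $Y\in K$.

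Thus the zero scheme has finitely many subschemes, the fibre of $\Phi$ is finite, and all coefficients in \eqref{eq:cycle} are positive. Finally, the cone $0$ is residual, because a general $Y\in\M^\vee$ has $r^{n-1}\ge k$ distinct zeros.
\end{proof}

\section{The last residual variety}\label{sec:sharp}

Let $k=\lambda(c,e)+1$ with $c\le d$, and assume that one of the following holds:
\begin{itemize}
\item[(a)] $e=2$ and $c\ge5$;
\item[(b)] $c=d\ge3$, and $e$ is large enough in terms of $d$.
\end{itemize}
Let $R=\CC[x_1,\dots,x_c]$, with graded pieces $R_j$. By Lemma \ref{lem:gap}, $g:=g(n,k)$ equals $d-c+\dim R_e$. We shall see that for $m\ge g-2$ the only candidate for a residual variety comes from the fat point $\mathrm{Spec}\,R/\mm^e$. To decide whether it occurs, we need limits of tangent spaces of $\Sigma$ at the schemes of length $k$ containing this fat point.

\subsection{The cones $C_F$}
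For $F\in\PP(R_e^\vee)$, let $Z_F\su\AA^c$ be the scheme of length $k$ with ideal $I_F=F^\perp+\mm^{e+1}$, where $F^\perp\su R_e$ is the kernel of $F$. Call $F$ \emph{good} if the functionals $x\mapsto F(hx)$, for $h\in R_{e-1}$, span a subspace $E_F\su R_1^\vee$ of dimension at least $3$. The other $F$ are the forms in two variables. In both cases (a) and (b) they have codimension at least $3$, and
\begin{equation}\label{eq:room}
\dim R_e-\dim R_{e-1}\ge c+2 .
\end{equation}

\begin{lem}\label{lem:good}
If $F$ is good, then $I_F$ is generated by $F^\perp$, and $\Hom(I_F,\OO_{Z_F})$ is concentrated in degrees $0$ and $-1$.
\end{lem}

\begin{proof}
For $i\ge1$, the module $\mathrm{Tor}_i(R/I_F,\CC)$ lives in degrees $e+i-1$ and $e+i$. By the Koszul complex, its part of degree $e+i$ is dual to $\{\eta\in\bigwedge^iR_1^\vee\mid E_F\wedge\eta=0\}$, which is zero for $i\le2$. So $I_F$ is generated in degree $e$, with linear relations. In particular there are no homomorphisms of positive degree. A homomorphism of degree at most $-2$ lifts to a map $I_F\to R$, since $R\to R/I_F$ is injective in degrees below $e$. It is zero because $\Hom(I_F,R)=R$.
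\end{proof}

Suppose that $Z\in\Hilb_k\AA^c$ lies on no hypersurface of degree less than $e$. The leading forms of its equations of degree $e$ then fill a hyperplane $F^\perp$. Each $f\in F^\perp$ extends to a unique equation
\[
f-\phi_Z(f)+(\text{terms of degree at most }e-2),\qquad\phi_Z\in\Hom(F^\perp,R_{e-1}).
\]
Let $\cU$ be the open set of those $Z$ for which $F$ is good. Dilation by $t$ multiplies $\phi_Z$ by $t$, and $tZ\to Z_F$ as $t\to0$. Translations add to $\phi_Z$ the elements of the $c$-dimensional space $\ft\su\Hom(R_e,R_{e-1})$ of constant vector fields.

The equations of degree $e$ embed $\cU$ as a closed subscheme of the vector bundle with fibres $\Hom(F^\perp,R_{<e})$ over the good locus. Dilations act on the fibres with positive weights. By Lemma \ref{lem:good}, the map $Z\mapsto(F,\phi_Z)$ has injective differential at the points $Z_F$. By the graded Nakayama lemma, it is therefore a \emph{closed embedding} of $\cU$ in the bundle with fibres $\Hom(F^\perp,R_{e-1})$. Let $C$ be the image of the smoothable part of $\cU$. Its fibres $C_F$ are cones invariant under adding $\ft$.

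For a general set $Z=\{p_1,\dots,p_k\}$ there are weights $w_i\ne0$ such that $\sum w_i\mathrm{ev}_{p_i}$ vanishes on $R_{<e}$, and $F$ is its restriction to $R_e$. No nonzero polynomial of degree at most $e$ is singular along $Z$, since its derivatives would vanish on $Z$. So the map $(w,p)\mapsto\sum w_i\mathrm{ev}_{p_i}\in R_{\le e}^\vee$ is a submersion there. Hence $C$ is an irreducible variety dominating $\PP(R_e^\vee)$.

Let $\cA\su R_{e-1}^\vee\ot R_e$ be the annihilator of $\ft$, and put
\[
\cB=\{(F,A)\in\PP(R_e^\vee)\times\cA\mid A\in R_{e-1}^\vee\ot F^\perp\}.
\]
This is a vector bundle over $\PP(R_e^\vee)$. Let $\cD\su\cB$ be the closure of the set of $(F,A)$ such that $A$ kills $T_\phi C_F$, for $(F,\phi)$ general in $C$. It is irreducible, and its general fibre $\cD_F$ is the dual variety of $C_F$. The following is proved in Section \ref{sec:defect}.

\begin{prop}\label{prop:hyper}
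$\cD$ is a hypersurface in $\cB$.
\end{prop}

\begin{cor}\label{cor:dominant}
The projection $\cD\to\cA$ is dominant.
\end{cor}

\begin{proof}
By \eqref{eq:room}, the $A$ of rank less than $\dim R_{e-1}$ have codimension at least $2$ in each fibre of $\cB$. Over the other $A$, the map $\cB\to\cA$ is a projective bundle, with fibres $\PP_A$. So if the statement fails, $\cD$ is generically the preimage of a hypersurface in $\cA$.

Take a general point $A$ of this hypersurface, and let $\psi\in\Hom(R_e,R_{e-1})$ define its tangent hyperplane. For general $F\in\PP_A$, the restriction $\psi|_{F^\perp}$ defines the tangent hyperplane of $\cD_F$ at $A$, by generic smoothness. By biduality, $\psi|_{F^\perp}=\phi_Z$ for a reduced $Z\in\cU$.

The locus where $F$ is not good has codimension at least $3$ in $\cB$, hence at least $2$ in $\cD$ and in $\PP_A$. So a general line in $\PP_A$ consists of good points. As $C$ is closed, $F\mapsto(F,\psi|_{F^\perp})$ defines a nonconstant morphism from this line to $\Hilb_k\AA^c$, with reduced general member. This is impossible, since its composite with the map to the affine variety $\mathrm{Sym}^k\AA^c$ is constant.
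\end{proof}

\subsection{The exact threshold}

\begin{thm}\label{thm:sharp}
In cases \textup{(a)} and \textup{(b)}, let $r\ge2k-1$. Then \eqref{eq:stable} holds for $m\ge g-1$, while $\ged(X_{g-2})<Q_{n,k}(g-2,r)$. Hence $m_0(n,k)=g(n,k)-1$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:upper} we may assume $m\in\{g-2,g-1\}$; note that $g-2\ge n$. Let $\Sigma'$ be the family of subschemes of $\PP^d$ isomorphic to $\mathrm{Spec}\,R/\mm^e$, which is a single $\GL(V)$-orbit. Since $c\ge3$, Proposition \ref{prop:local} and Lemmas \ref{lem:shape} and \ref{lem:gap} show that $X'=X_{\Sigma',m}$ is the only possible residual variety.

\emph{Step 1: a general point of $\N_{X'}$.} Fix $Z'\in\Sigma'$ at the origin, with ideal $I$. The tangent space of $\Sigma'$ consists of the maps $f\mapsto\theta f$, for $\theta$ a vector field. So if $T$ generates $Z'$, the conormal condition on $Y\in W^\vee\ot I_r$ is
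\begin{equation}\label{eq:fields}
\sum_aT_a(\theta Y_a)=0\qquad\text{for all }\theta .
\end{equation}
Take $Y$ general in $W^\vee\ot I_r$, and put $m'=m-d+c$. After a change of basis in $W$, we have $Y_1,\dots,Y_{m'}\in\mm^2$, and the components $u_j=Y_{m'+j}$ complete $x_1,\dots,x_c$ to local coordinates. Then $I=(x)^e+(u)$ locally. For $a\le m'$, let $y_a\in R_e$ be the part of degree $e$ of $Y_a|_{u=0}$, and let $t_a$ be the restriction of $T_a$ to $R_{e-1}$. The $y_a$ span a general subspace $H\su R_e$ of codimension $g-m$.

The conditions \eqref{eq:fields} with $\theta=h\,\partial/\partial u_j$ determine $T_{m'+j}$ from $T_1,\dots,T_{m'}$. The remaining conditions say that
\[
A:=\sum_{a\le m'}t_a\ot y_a\in\cA .
\]
These are $c$ linear equations on the $t_a$. Since $m'\ge\dim R_{e-1}+c$ by \eqref{eq:room}, a general solution has $t_1,\dots,t_{m'}$ spanning $R_{e-1}^\vee$, so that $T$ generates $Z'$. We have thus described a general point of $\N_{X'}$, up to $\GL(V)$.

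\emph{Step 2: its preimage.} Let $(z,T,Y)\in\C_m$ lie over such a point, and let $Z=\nu(z)$. Then $Z$ contains $Z'$, is supported at the origin, and lies in $\{u=0\}$. So $Z=Z_F$ with $F\in\PP(H^\perp)$. This is a general point or a general line of $\PP(R_e^\vee)$, so $F$ is good and $\mu(I_Z)=g-1$.

The points $z$ for which $\nu(z)$ is isomorphic to such a $Z_F$ form a set of dimension at most $b-1$, and $Z$ determines $Z'$. So $T$ varies in a space of dimension $m(k-1)$. If $\xi T=0$, then $\xi$ takes values in the one-dimensional module $I/I_Z$, by Lemma \ref{lem:generate}(2). Such $\xi$ form a space of dimension at most $g-1$, so $Y$ satisfies at least $b-g+1$ independent equations. The preimage of a dense open subset of $\N_{X'}$ therefore has dimension at most
\[
(b-1)+m(k-1)+m(N-k)-(b-g+1)=mN+g-2-m .
\]
For $m=g-1$ this shows that $X'$ is not residual. For $m=g-2$ it shows that $a(X')>0$, provided $X'$ is residual.

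\emph{Step 3: $X'$ is residual for $m=g-2$.} The pairs $(H,A)$ with $A\in\cA\cap(R_{e-1}^\vee\ot H)$ form a vector bundle over a Grassmannian, and this bundle maps onto $\cA$. So in Step 1, $A$ is general in $\cA$ and $\PP(H^\perp)$ is a general line in $\PP_A$. By Proposition \ref{prop:hyper} and Corollary \ref{cor:dominant}, this line contains an $F$ such that $(F,A)$ is general in $\cD$. Hence $A$ kills $T_\phi C_F$, where $\phi=\phi_{Z_1}$ for a general reduced $Z_1$.

Place $tZ_1$ in $\{u=0\}$ and let $t\to0$. Near $Z_F$, a subscheme of $\AA^d$ is the graph of $d-c$ functions on a subscheme of $\AA^c$. Moreover $C$ is a family of cones, which is smooth over its base at $(F,\phi)$. So the tangent spaces of $\Sigma$ at $tZ_1$ converge to
\[
\T_z=\Hom(I_F,\OO_{Z_F})_0\ \oplus\ T_\phi C_F\ \oplus\ \bigoplus_j\OO_{Z_F}\,\partial/\partial u_j
\]
for some $z\in B$ over $Z_F$. The pairing $\langle T,\xi,Y\rangle$ vanishes on the first summand, because there $\xi$ takes values in $I/I_Z$. On the second it equals $A(\xi)=0$. On the third it vanishes by \eqref{eq:fields}. So $(z,T,Y)\in\C_m$, and $X'$ is residual.

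For $m=g-2$, formula \eqref{eq:cycle} now reads $Q_{n,k}(m,r)=\ged(X_m)+a(X')\ged(X')$, with $a(X')>0$.
\end{proof}

Case (a) is the range $7\le k\le n+1$, with $c=k-2$ and $g-1=n+\binom{k-2}{2}-2$. Case (b) gives the third value stated in the introduction.

\section{The dual variety of $C_F$}\label{sec:defect}

We now prove Proposition \ref{prop:hyper}. Let $A$ be a general conormal vector of $C_F$ at a general point $\phi=\phi_Z$. By biduality and the Katz dimension formula \cite[Chapter 1]{GKZ}, the contact locus of $A$ is a linear space. Its dimension equals the codimension of $\cD_F$ in $R_{e-1}^\vee\ot F^\perp$, and also the corank of the Hessian of $A|_{C_F}$ at $\phi$. It contains $\ft\oplus\CC\phi$. We must show that its dimension is exactly $c+1$.

\subsection{The case $e=2$}
Here $k=c+2\ge7$ and $\dim C_F=kc-\dim R_2+1=\binom k2$. It suffices to find one conormal vector whose Hessian has rank at least $\binom k2-(k-1)=\binom{k-1}2$.

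Normalise the weights $w_i$ along $C_F$ by fixing $F$ as a functional. For $\ell\in R_1$ and $q\in F^\perp$ we have $\sum w_i\ell(p_i)q(p_i)=F(\ell\,\phi_Z(q))$. Since $R_1F^\perp=R_3$, the function $\Psi=\sum w_if(1,p_i)$ is affine in $\phi_Z$, for every cubic form $f$ on $\CC^{c+1}$. It is critical at $Z$ if $f$ is singular at all the points $(1,p_i)$.

Choose $\epsilon_i$ with $\epsilon_i^2=w_i$, and put $y_i=\epsilon_i(1,p_i)$. Then $\Psi=\sum f(y_i)/\epsilon_i$, where $\epsilon_i$ is the first coordinate of $y_i$. The only linear relation among the $y_i$ is $\sum\epsilon_iy_i=0$. View $f$ as a trilinear form and put $f_{ijl}=\epsilon_i\epsilon_j\epsilon_lf(y_i,y_j,y_l)$. The cubics singular at all the $y_i$ correspond exactly to the symmetric arrays which vanish when two indices coincide and satisfy $\sum_lf_{ijl}=0$. Call these arrays \emph{balanced}.

The conditions on $(w,p)$ defining $C_F$ say that the tensor $\sum y_i^2$ is fixed, so they are preserved by the action of $\mathrm O(k)$ on $(y_1,\dots,y_k)$. Take the tangent direction $\dot y_i=\sum_j\epsilon_i\epsilon_j\beta_{ij}y_j$, with $\beta$ skew-symmetric. The second-order term of $\Psi$ is $3\sum_{i,j,l}f_{ijl}\beta_{ij}\beta_{il}$. By balancedness this equals $-3q_f(\beta)$, where
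\[
q_f(\beta)=\sum_{i<j<l}f_{ijl}(\beta_{ij}+\beta_{jl}+\beta_{li})^2 .
\]
The kernel of $q_f$ contains the $(k-1)$-dimensional space of coboundaries $\beta_{ij}=v_i-v_j$. The next lemma completes the proof in case (a).

\begin{lem}
For $k\ge7$ there is a balanced $f$ such that $q_f$ has rank $\binom{k-1}2$.
\end{lem}

\begin{proof}
If a quadratic form $q'$ is nondegenerate on a subspace of $\ker q$ of dimension $s$, then a general $q+tq'$ has rank at least $\operatorname{rk}q+s$. We use this twice.

Let $k=7$, with indices in $\mathbb Z/7$. Let $f^0$ be $1$ on the translates of $\{0,1,3\}$ and $-1$ on those of $\{0,2,3\}$. Let $f^1$ be $-3$ on the translates of $\{0,1,3\}$ and $1$ on those of $\{0,j,2j\}$, for $j=1,2,4$. Both are zero elsewhere, and both are balanced.

Decompose $\beta$ under translations, writing $\beta_{x,x+j}=b_j\zeta^x$ with $j=1,2,4$ and $\zeta^7=1$. On this eigenspace, the Hermitian extension of $q_{f^0}$ is
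\[
7\,|b_1+\zeta b_2+\zeta^3b_4|^2-7\,|\zeta^2b_1+b_2+\zeta^3b_4|^2 .
\]
It has rank $2$ for $\zeta\ne1$, and is zero for $\zeta=1$. So $q_{f^0}$ has rank $12$. On the eigenspace $\zeta=1$,
\[
\tfrac17q_{f^1}=(2b_1-b_2)^2+(2b_2-b_4)^2+(2b_4-b_1)^2-3(b_1+b_2+b_4)^2,
\]
which has eigenvalues $7,7,-8$. So a general $f^0+tf^1$ gives rank $15$.

To pass from $k$ to $k+1$, add an index $\ast$ and extend $f$ by zero. The kernel of $q_f$ now contains the $\beta$ supported on the pairs $\{\ast,i\}$; write $v_i=\beta_{\ast i}$. For distinct $a,i,j,l,h\in\mathbb Z/k$, the coefficients of the polynomial $(z_\ast-z_a)(z_i-z_j)(z_l-z_h)$ form a balanced array. Its quadratic form restricts to $-2(v_i-v_j)(v_l-v_h)$. Hence we can obtain every linear combination of the two forms
\[
\sum_{i\in\mathbb Z/k}(v_i-v_{i+1})(v_{i+s}-v_{i+s+1}),\qquad s=2,3 .
\]
On the character $\zeta\ne1$ of $\mathbb Z/k$ these have eigenvalues $|1-\zeta|^2\operatorname{Re}\zeta^s$, which do not both vanish. So a general combination has rank $k-1$, and the rank rises to $\binom{k-1}2+k-1=\binom k2$.
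\end{proof}

\subsection{The case of large $e$}
Here $c=d\ge3$. Suppose that the contact locus has dimension at least $d+2$. The centre of mass is a regular function of weight one on $C_F$, hence linear in $\phi$, and it is injective on $\ft$. So, after translating $Z$, the contact locus contains a two-dimensional linear space $\Pi\ni\phi_Z$ consisting of schemes centred at the origin.

The universal family over $\Pi$ is a cone in $\Pi\times\AA^d$. Its coordinate ring is a free graded module over that of $\Pi$, with a basis lifting a homogeneous basis of $R/I_F$. It defines a curve $\Gamma\su\PP^{d+1}$ of degree $k$, having $Z$ as a hyperplane section. The projection $\pi:\Gamma\to\PP\Pi=\PP^1$ is finite and flat, with
\[
\pi_\ast\OO_\Gamma=\OO(-e)\oplus\bigoplus_{j<e}\OO(-j)^{\oplus\dim R_j}.
\]
So $\Gamma$ is reduced and connected, and as $e\to\infty$ its arithmetic genus satisfies
\begin{equation}\label{eq:genus}
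p_a(\Gamma)\sim\frac d{d+1}\,ek\sim\frac d{d+1}\,(d!)^{1/d}k^{1+1/d}.
\end{equation}

The general triples $(Z,A,\Pi)$, together with an ordering of $Z$, form an irreducible variety with an action of the symmetric group $\mathfrak S_k$. The components of $\Gamma$ induce a partition of $\{1,\dots,k\}$. This partition is constant on a dense open set, hence invariant under $\mathfrak S_k$. So $\Gamma$ is either integral or a union of $k$ lines.

Suppose that it is a union of lines. By connectedness two of them meet, and by the same symmetry any two meet. They are not coplanar, so they are concurrent. Then one fibre of $\pi$ is supported at a single point, necessarily the origin, and all the other fibres are dilates of $Z$. This contradicts $\dim\Pi=2$.

So $\Gamma$ is integral. By Proposition \ref{prop:genus} and \eqref{eq:genus}, this cannot happen for large $e$, because
\[
\Big(\frac4{d+2}\Big)^{1+1/d}<\frac d{d+1}\qquad\text{for }d\ge3 .
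\]
For $d=3$ this is the inequality $(4/5)^4<(3/4)^3$. For $d\ge4$ the left side is at most $2/3$. This proves Proposition \ref{prop:hyper}.\qed

\section{Asymptotics and open cases}\label{sec:final}

\begin{cor}
For fixed $n\ge4$, the least threshold valid for all widths up to $k$ satisfies
\[
\max_{j\le k}m_0(n,j)\sim\frac{\big((n-1)!\,k\big)^{(n-2)/(n-1)}}{(n-2)!}\qquad(k\to\infty).
\]
\end{cor}

\begin{proof}
Choose $e$ with $\lambda(d,e)<k\le\lambda(d,e+1)$. For large $k$, Theorems \ref{thm:upper} and \ref{thm:sharp} and Lemma \ref{lem:gap} place the maximum between $\binom{d+e-1}{e}-1$ and $\binom{d+e}{e+1}$. Both are asymptotic to $e^{d-1}/(d-1)!$, and $e\sim(d!\,k)^{1/d}$.
\end{proof}

For $n\ge4$ and the widths not covered by Theorem \ref{thm:sharp}, including $k=5,6$, we prove only the upper bound of Theorem \ref{thm:upper}. For $k\le r<2k-1$ we prove only the range $m\ge k(n-1)+1$. Some hypothesis stronger than $r\ge k$ is needed to go below this range: for $n=2$ and $r=k$, the variety $X_m$ fills its ambient space whenever $m\le k$.

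\appendix
\section{Curves with a general hyperplane section}\label{app:genus}

Let $\mathfrak a_\nu$ be the ideal on $(\AA^d)^\nu$ generated by the determinants $\det(f_i(p_j))$, where $f_1,\dots,f_\nu$ are polynomials on $\AA^d$. We use two results on log canonical thresholds.
\begin{itemize}
\item An ideal of colength $\ell$ in a smooth $d$-dimensional variety has threshold at least $d/(d!\,\ell)^{1/d}$ \cite[Theorem 1.1]{dFEM}.
\item Let $D$ be a smooth divisor in a smooth variety $Y$. If a pair $(D,\Delta|_D)$ is log canonical, then $(Y,D+\Delta)$ is log canonical near $D$. Here $\Delta$ is a nonnegative combination of subschemes not containing $D$. This is inversion of adjunction \cite{EMY}.
\end{itemize}

\begin{lem}\label{lem:lct}
For $\nu\ge2$, the log canonical threshold of $\mathfrak a_\nu$ is at least $\lambda=d/(d!\,(\nu-1))^{1/d}$.
\end{lem}

\begin{proof}
We show by induction on $j\le\nu$ that $\mathfrak a_j$ has threshold at least $\lambda$. The ideal $\mathfrak a_1$ is trivial. Let $Y\to(\AA^d)^{j-1}$ be a log resolution of $\mathfrak a_{j-1}$, with $\mathfrak a_{j-1}\OO_Y=\OO(-E)$ and relative canonical divisor $K_{\mathrm{rel}}$. Since this ideal is invertible, evaluation at $p_1,\dots,p_{j-1}$ has a locally free image of rank $j-1$. It therefore defines a flat family of subschemes of length $j-1$, with ideal $\mathcal I$ on $Y\times\AA^d$. Taking the last polynomial in $\mathcal I$ and expanding the determinant, we see that the pullback of $\mathfrak a_j$ contains $\OO(-E)\cdot\mathcal I$.

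By induction, $\lambda E-K_{\mathrm{rel}}$ has simple normal crossings and coefficients at most $1$. On each fibre $\{y\}\times\AA^d$ the ideal $\mathcal I$ has threshold at least $\lambda$. Apply inversion of adjunction successively to local coordinate hyperplanes at $y$ adapted to this divisor. It follows that $(Y\times\AA^d,\ \lambda E-K_{\mathrm{rel}}+\lambda\mathcal I)$ is log canonical, as required.
\end{proof}

\begin{prop}\label{prop:genus}
Fix $d\ge3$. Suppose that a general set of $k>d$ points of $\PP^d$ is a hyperplane section of an integral curve in $\PP^{d+1}$ of arithmetic genus $p_a$. Then
\[
p_a\le(d!)^{1/d}\Big(\frac{4k}{d+2}\Big)^{1+1/d}+O(k),
\]
where the implied constant depends only on $d$.
\end{prop}

\begin{proof}
Choose an irreducible family of such curves, invariant under projective transformations, whose hyperplane sections are dense in $\mathrm{Sym}^k\PP^d$. Take general affine coordinates $(t,x_1,\dots,x_d)$. For the general member $\Gamma$, the pencil $t=\mathrm{const}$ is then a general pencil. Its member at infinity is transverse to $\Gamma$. Each nontransverse member fails to be transverse at exactly one point. That point is either a smooth point of simple tangency, or a singular point at which the hyperplane contains no branch tangent.

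Write the section at $t$ as $\{p_1(u,t),\dots,p_k(u,t)\}\su\AA^d$, where $u$ is the parameter of the family. We can restrict $u$ to a variety of dimension $kd-1$, through a general member, so that the Jacobian $J$ of $(p_1,\dots,p_k)$ with respect to $(u,t)$ is nonzero. Its square is a rational function of $t$. At infinity, $\partial_up_i=O(t)$ and $\partial_tp_i=O(1)$. So for general $u$,
\begin{equation}\label{eq:jac}
\sum_{t_0\in\AA^1}\ord_{t_0}J\le kd-1 .
\end{equation}

Fix $t_0$ and put $\alpha=1+\ord_{t_0}J$. If an ideal $\mathfrak b$ on $(\AA^d)^k$ has log canonical threshold at least $\lambda$, then
\begin{equation}\label{eq:lc}
\alpha\ge\lambda\ord_{t_0}\mathfrak b .
\end{equation}
Indeed, after a substitution $t=t_0(u)+s^M$ the $p_i$ are holomorphic in $(u,s)$, with Jacobian $Ms^{M-1}J$. The log discrepancy inequality along $s=0$ then reads $M\alpha\ge\lambda M\ord_{t_0}\mathfrak b$.

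Let $\rho$ be the ramification of the normalisation of $\Gamma$ over $t_0$, and put $\beta=\alpha-1-\frac{d-2}2\rho$. At a transverse section, $\beta\ge0$. At a simple tangency, two of the points differ to order $1/2$, and their diagonal has threshold $d$. So $\alpha\ge d/2$ by \eqref{eq:lc}, and again $\beta\ge0$.

At a singular point of multiplicity $\nu$, exactly $\nu$ of the points collide, and their differences have order at least $1$. Their small diagonal has threshold $d(\nu-1)$. So $\alpha\ge d(\nu-1)\ge d\rho$, which gives
\[
\beta+1\ge\frac{d+2}{2d}\,\alpha,\qquad\beta\ge1 .
\]
The completed local ring is free of rank $\nu$ over $\CC[[t-t_0]]$, and has colength $\delta$ in its normalisation. Hence $\delta\le\ord_{t_0}\mathfrak a_\nu$. By Lemma \ref{lem:lct} and \eqref{eq:lc},
\[
\delta\le(d!)^{1/d}\Big(\frac\alpha d\Big)^{1+1/d}\le(d!)^{1/d}\Big(\frac{2(\beta+1)}{d+2}\Big)^{1+1/d}.
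\]

Let $p_g$ be the geometric genus of $\Gamma$. The Riemann--Hurwitz formula and \eqref{eq:jac} give
\[
\sum\beta\le kd-1-(d-2)(k+p_g-1)=2k+d-3-(d-2)p_g .
\]
So $p_g=O(k)$ and $\sum\beta\le2k+d$. At the singular points, $(\beta+1)^{1+1/d}\le\beta\,(2k+d+1)^{1/d}+2\beta$. Summing over them and using $p_a=p_g+\sum\delta$ gives the result.
\end{proof}

\end{document}
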